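\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\U}{{\rm{U}}}
\newcommand{\LB}{{\rm{LB}}}
\newcommand{\Aut}{{\rm{Aut}}}
\renewcommand{\H}{\mathcal{H}}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\begin{document}
\title[Harmonic forms and conformal symmetries]{Harmonic forms and the conformal\\[2pt]
symmetries of LeBrun metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof, without twistor theory, of the theorem of Honda and
Viaclovsky on the conformal automorphisms of LeBrun's metrics on $n \# \CP^2$:
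for $n \geq 3$ they all come from isometries of hyperbolic three-space, and for
$n=2$ one further involution is needed. The proof locates the fixed $2$-sphere of
the circle action inside the set where all harmonic $2$-forms are proportional.
For $n=2$ we write the metric in coordinates in which the extra involution
is visibly an isometry.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The first self-dual conformal classes on $\CP^2 \# \CP^2$ were constructed by
Yat-Sun Poon \cite{Poon1986}. Claude LeBrun \cite{LeBrun1991} then associated a
self-dual conformal class $[g_{\LB}]$ on $\hat{X} = n \# \CP^2$ to any set
$P = \{p_1, \dots, p_n\}$ of $n$ points in hyperbolic space $\H^3$, the
monopole points. Here $\hat{X}$ is a compactification of a circle bundle over
$\H^3 \setminus P$, obtained by adding one point over each $p_j$ and a
$2$-sphere $\Sigma$ over $\partial \H^3$. Nobuhiro Honda and Jeff Viaclovsky
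determined the conformal automorphisms of these spaces. Our purpose is to give
an elementary proof of their result.

\begin{theorem}[Honda--Viaclovsky {\cite[Theorem 1.1]{HV}}]
\label{main1}
Let $[g_{\LB}]$ be the LeBrun class on $\hat{X} = n \# \CP^2$ defined by an
arbitrary set $P$ of $n$ monopole points. If $n \geq 3$, the conformal
automorphisms of $\hat{X}$ are precisely the lifts of those isometries of $\H^3$
which map $P$ to itself.

If $n = 2$, these lifts are again conformal automorphisms, and $\hat{X}$ has a
conformal involution $\Lambda$ such that, for every conformal automorphism
$\Phi$, one and only one of the maps $\Phi$, $\Phi \circ \Lambda$ is such a lift.
\end{theorem}

\begin{remark}{\em
The idea of the proof is the following. The harmonic $2$-forms of $\hat{X}$
depend only on the conformal class, and they can be written down: there is one
for each monopole point. They are all proportional along $\Sigma$, but at a point
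of the circle bundle they are all proportional only if the base point lies on one
geodesic with $p_1, \dots, p_n$. This leaves finitely many candidates for the
image of $\Sigma$ under a conformal automorphism, and for $n \geq 3$
self-intersection numbers exclude all of them except $\Sigma$. A conformal
rotation about $\Sigma$ is unique up to sign, so an automorphism preserving
$\Sigma$ descends to $\H^3$.}
\end{remark}

The structure of the conformal group $\Aut(g_{\LB})$ follows quickly (compare
\cite[Theorem 1.2]{HV} and Remark \ref{nonsplit} below), and the proof also
supplies an explicit invariant metric. Write $\Aut_0(g_{\LB})$ for the identity
component, and $G$ for the group of isometries of $\H^3$ which map $P$ to itself.

\begin{theorem}
\label{main2}
For $n \geq 2$, the group $\Aut(g_{\LB})$ preserves the orientation, and is the
isometry group of the metric $\hat{g}$ defined in \eqref{ghat}. If $P$ is not
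contained in a geodesic, then $G$ is isomorphic to a finite subgroup of
${\rm{O}}(3)$, and
\begin{align}
\label{finitecase}
\Aut_0(g_{\LB}) = \U(1), \qquad \Aut(g_{\LB})/\U(1) = G.
\end{align}
If $P$ is contained in a geodesic, then
\begin{align}
\label{toriccase}
\Aut(g_{\LB}) = (\U(1) \times \U(1)) \rtimes W.
\end{align}
For $n \geq 3$, the group $W$ is $\ZZ_2 \oplus \ZZ_2$ if $P$ is symmetric about a
point of the geodesic, and $\ZZ_2$ otherwise. For $n = 2$, it is the dihedral
group ${\rm{D}}_4$ with $8$ elements.
\end{theorem}

Section \ref{ansatz} recalls LeBrun's construction and produces the lifts, and
Section \ref{explicit} produces $\Lambda$. In Section \ref{harmonic} we use
harmonic forms to find the possible images of $\Sigma$. Both theorems are proved
in Section \ref{group}. Apart from LeBrun's construction and basic differential
topology, we use three classical facts: the Hodge theorem, the smoothness of
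distance-preserving maps, and the determination of a conformal Killing field by
its $2$-jet at a point. No result of \cite{HV} is used.

\subsection{Earlier work}
The only previous proof of Theorem \ref{main1} that we know of is the one in
\cite{HV}. For $n \geq 3$ it rests on the structure of the half-anticanonical
system of the twistor space. For $n = 2$ it computes the real automorphisms of
Poon's intersection of two quadrics in $\CP^5$, uses a theorem of Fujiki
\cite{Fujiki2000} to decide which small resolutions are twistor spaces, and then
finds the automorphisms which lift to them. The description of the extra
involution as an exchange of two angular coordinates is due to Honda and
Viaclovsky \cite[Section 3]{HV}, who deduce its conformality from the twistor
picture.

Several of our ingredients come from other contexts. The forms of
Section \ref{harmonic} are hyperbolic versions of the familiar harmonic forms on
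Gibbons--Hawking spaces (see \cite{Ruback}). They are the abelian case of the
correspondence between singular monopoles and invariant instantons, for which see
Kronheimer \cite{Kronheimer} and, on LeBrun's spaces, Nash \cite{Nash}. A
conformal factor built from the mean distance to the monopole points was
introduced by LeBrun, Nayatani and Nitta \cite{LNN}, who also use the orthogonal
forms $dr_1 \pm dr_2$ of Section \ref{explicit}. Two-center coordinates, with an
explicit potential, appear in the work of Gibbons and Warnick
\cite{GibbonsWarnick}. That the circle action determines the geometry of the
quotient goes back to Jones--Tod \cite{JonesTod} and LeBrun \cite{LeBrun1993}; we
check the case we need directly. The steps we have not seen elsewhere are the
recognition of $\Sigma$ through harmonic forms and the symmetric formula
\eqref{symmetric}.

\section{Hyperbolic monopole metrics}
\label{ansatz}
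Throughout, $n \geq 2$. Let $h$ be the metric of curvature $-1$ on $\H^3$, let $*$
be its Hodge star for a fixed orientation, and let $r_j$ be the distance to $p_j$.
The functions
\begin{align}
\Gamma_j = \frac{\coth r_j - 1}{2} = \frac{1}{e^{2r_j} - 1}, \qquad
V = 1 + \sum_{j=1}^n \Gamma_j
\end{align}
are harmonic on $M_0 = \H^3 \setminus P$, and $* d\Gamma_j$ has integral $-2\pi$
over a sphere enclosing $p_j$. Hence there is a principal $\U(1)$-bundle
$\pi : X_0 \to M_0$ with a real connection form $\theta$ satisfying
$d\theta = * dV$. Let $\xi$ be the generator of the action, so that
$\theta(\xi) = 1$. We omit $\pi^*$ from the notation, orient $X_0$ by
$\theta \wedge {\rm{vol}}_h$, and put
\begin{align}
g_0 = V h + V^{-1} \theta^2.
\end{align}
In an upper half-space model $h = z^{-2}(dx^2 + dy^2 + dz^2)$, LeBrun's metric is
$g_{\LB} = z^2 g_0$. The next statement is the construction of the space in
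Theorem \ref{main1}; see also \cite[Section 3]{LNN}.

\begin{proposition}[LeBrun \cite{LeBrun1991}]
\label{lebrun}
The $\U(1)$-action and the conformal class $[g_0] = [g_{\LB}]$ extend smoothly to
a closed manifold
$$\hat{X} = X_0 \cup \{\tilde{p}_1, \dots, \tilde{p}_n\} \cup \Sigma$$
diffeomorphic to $n \# \CP^2$. The map $\pi$ extends to the orbit map
$\hat{X} \to \H^3 \cup \partial \H^3$, which takes $\tilde{p}_j$ to $p_j$ and
identifies $\Sigma$ with $\partial \H^3$. The added points have the following
charts.

(i) Near $\tilde{p}_j$ there is a coordinate $w \in \CC^2$, on which $\U(1)$ acts
by scalar multiplication. In normal coordinates at $p_j$, the map $\pi$ is the
quadratic Hopf map $\CC^2 \to \RR^3$, with $r_j = |w|^2/2$. Here $g_0$ is a smooth
Riemannian metric.

(ii) Near a point of $\Sigma$, taken to be a finite boundary point of the upper
half-space, there are coordinates $(x,y,w) \in \RR^2 \times \CC$ with $z = |w|$,
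and $\U(1)$ acts by multiplication on $w$. Here $z^2 g_0$ is a smooth Riemannian
metric.
\end{proposition}

\subsection{A metric in the conformal class}
It is convenient to have a representative which does not depend on a model of
$\H^3$. Define
\begin{align}
\label{ghat}
\hat{g} = \frac{g_0}{\sinh u}, \qquad u = \frac{2}{n}(r_1 + \dots + r_n).
\end{align}

\begin{lemma}
\label{smooth}
Near $z = 0$, each $\Gamma_j/z^2$ is a smooth function of $(x,y,z^2)$. The metric
$\hat{g}$ extends to a smooth Riemannian metric on $\hat{X}$.
\end{lemma}
\begin{proof}
If $p_j = (x_j,y_j,z_j)$, then $\cosh r_j = Q_j/z$, where
$$Q_j = \frac{(x-x_j)^2 + (y-y_j)^2 + z^2 + z_j^2}{2z_j}.$$
So near $z = 0$, the function $z e^{r_j} = Q_j + (Q_j^2 - z^2)^{1/2}$ is positive
and smooth in $(x,y,z^2)$. The same is then true of $\Gamma_j/z^2$ and of
$z^2 \sinh u$, and Proposition \ref{lebrun} (ii) shows that $\hat{g}$ is a smooth
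metric near $\Sigma$. On $\hat{X} \setminus \Sigma$, the metric $g_0$ and the
positive function $u$ are smooth by Proposition \ref{lebrun} (i).
\end{proof}

All of our automorphisms will be defined on a dense open set and extended by the
following lemma.

\begin{lemma}
\label{extend}
Let $E \subset \hat{X}$ be a closed set which is a finite union of submanifolds of
dimension at most $2$. Then every isometry of $(\hat{X} \setminus E, \hat{g})$
onto itself extends to a smooth isometry of $(\hat{X}, \hat{g})$.
\end{lemma}
\begin{proof}
By transversality, a path with endpoints outside $E$ can be moved off $E$ by a
$C^1$-small perturbation fixing the endpoints. Thus $\hat{X}$ is the metric
completion of $\hat{X} \setminus E$, and the isometry extends to a
distance-preserving bijection of $\hat{X}$. By the theorem of Myers and Steenrod
\cite{MS}, any distance-preserving bijection of a connected Riemannian manifold is
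a smooth isometry.
\end{proof}

\subsection{Lifts of hyperbolic isometries}
We use the same notion of lift as \cite{HV}.

\begin{definition}{\em
Let $\phi \in G$, and let $\epsilon = 1$ or $-1$ according as $\phi$ preserves or
reverses the orientation. A {\em lift} of $\phi$ is a diffeomorphism $\Phi$ of
$X_0$ with $\pi \circ \Phi = \phi \circ \pi$ and $\Phi^* \theta = \epsilon \theta$.
Its continuous extension to $\hat{X}$ is also called a lift.}
\end{definition}

\begin{proposition}
\label{lifts}
Every $\phi \in G$ has a lift, unique up to the action of $\U(1)$. Every lift
extends to an isometry of $(\hat{X}, \hat{g})$ which preserves $\Sigma$.
\end{proposition}
\begin{proof}
Over a simply connected manifold, two $\U(1)$-bundles with connections of the same
curvature differ by a flat bundle, so they are isomorphic as bundles with
connection, uniquely up to a constant rotation. Now $\phi$ preserves $h$, $V$ and
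$u$, and $\phi^*(*dV) = \epsilon * dV$. The first claim follows by comparing $X_0$
with $\phi^* X_0$ if $\epsilon = 1$, and with its conjugate bundle if
$\epsilon = -1$. A lift preserves $\hat{g}$ on $X_0$, so it extends by
Lemma \ref{extend}. The extension preserves $\hat{X} \setminus X_0$, and hence
$\Sigma$.
\end{proof}

\section{An explicit form for two monopole points}
\label{explicit}
In this section $n = 2$. Let $\gamma$ be the geodesic through $p_1$ and $p_2$, and
let $\ell$ be the distance between these points. On $\H^3 \setminus \gamma$ we use
the coordinates
\begin{align}
u = r_1 + r_2 \in (\ell, \infty), \qquad v = r_1 - r_2 \in (-\ell, \ell), \qquad
\tau \in \RR/2\pi\ZZ,
\end{align}
where $\tau$ is the angle about $\gamma$, directed so that
$dv \wedge du \wedge d\tau$ is positive. Set
\begin{align}
b = \sinh \ell, \quad c = \cosh \ell, \quad A = \cosh u - c, \quad B = c - \cosh v.
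\end{align}
Then $A$ and $B$ are positive off $\gamma$, and $A + B = 2 \sinh r_1 \sinh r_2$.

\begin{lemma}
\label{twocenter}
Over $\H^3 \setminus \gamma$ there is a fiber coordinate $\psi \in \RR/2\pi\ZZ$
such that
\begin{align}
\label{hV}
h &= \frac{A+B}{4} \Big( \frac{du^2}{A} + \frac{dv^2}{B} \Big)
+ \frac{AB}{b^2}\, d\tau^2, & V &= \frac{\sinh u}{A+B}, \\
\label{thetaf}
\theta &= d\psi + f \, d\tau, & f &= \frac{A \sinh v}{b(A+B)}.
\end{align}
\end{lemma}
\begin{proof}
Let $\chi$ be the angle between the unit covectors $dr_1$ and $dr_2$, and $\rho$
the distance to $\gamma$. The hyperbolic laws of cosines and sines give
$$\cos \chi = \frac{A-B}{A+B}, \qquad
b \sinh \rho = \sinh r_1 \sinh r_2 \sin \chi = \sqrt{AB}.$$
The forms $du$, $dv$, $d\tau$ are orthogonal, with squared lengths
$2 + 2\cos\chi$, $2 - 2\cos\chi$, $\sinh^{-2}\rho$. Together with
$2V = \coth r_1 + \coth r_2$, this proves \eqref{hV}. It follows that
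$$* dV = b^{-1} (B V_v \, du - A V_u \, dv) \wedge d\tau.$$
Since $A + B = \cosh u - \cosh v$, differentiation gives
$$b f_u = \frac{B \sinh u \sinh v}{(A+B)^2} = B V_v, \qquad
b f_v = \frac{A (\cosh u \cosh v - 1)}{(A+B)^2} = -A V_u,$$
so $d(f \, d\tau) = * dV$. Let $U$ be the union of $\H^3 \setminus \gamma$ and the
open segment between $p_1$ and $p_2$. On $U$ we have $B > 0$, so the form
$$f \, d\tau = \frac{b \sinh v}{B(A+B)} \, \sinh^2 \rho \, d\tau$$
is smooth there. As $U$ is star-shaped about the midpoint of the segment, it is
simply connected. Hence over $U$ the pair $(X_0, \theta)$ is isomorphic to the
trivial bundle with connection $d\psi + f \, d\tau$.
\end{proof}

\subsection{The extra involution}
Replace $u$ by the coordinate $t \in \RR$ defined by $A = b e^t$. Let
$\Sigma' \subset \hat{X}$ be the inverse image under $\pi$ of the closed segment
from $p_1$ to $p_2$.

\begin{proposition}
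\label{involution}
Over $\H^3 \setminus \gamma$ we have
\begin{align}
\label{symmetric}
\begin{split}
\hat{g} = \frac{dv^2}{4B} + \frac{1}{2(c + b \cosh t)} \Big[ \frac{dt^2}{4}
&+ d\psi^2 + d\tau^2 + \frac{2 \sinh v}{b} \, d\psi \, d\tau \\
&+ \frac{B}{b} \big( e^{-t} d\psi^2 + e^{t} d\tau^2 \big) \Big].
\end{split}
\end{align}
The map
\begin{align}
\Lambda(t, v, \psi, \tau) = (-t, v, \tau, \psi)
\end{align}
extends to an isometric involution of $(\hat{X}, \hat{g})$ which interchanges
$\Sigma$ and $\Sigma'$.
\end{proposition}
\begin{proof}
By Lemma \ref{twocenter},
$$\hat{g} = \frac{du^2}{4A} + \frac{dv^2}{4B} + \frac{AB \, d\tau^2}{b^2(A+B)}
+ \frac{A+B}{\sinh^2 u} (d\psi + f \, d\tau)^2.$$
From $\sinh^2 u = A^2 + 2cA + b^2$ and $\sinh^2 v = B^2 - 2cB + b^2$ we get
$$B \sinh^2 u + A \sinh^2 v = (A+B)(AB + b^2).$$
Using this to collect the $d\tau^2$ terms, and using $dA = \sinh u \, du$, we
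obtain
$$\hat{g} = \frac{dv^2}{4B} + \frac{A}{\sinh^2 u} \Big[ \frac{dA^2}{4A^2}
+ \Big( 1 + \frac{B}{A} \Big) d\psi^2 + \frac{2 \sinh v}{b} \, d\psi \, d\tau
+ \Big( 1 + \frac{AB}{b^2} \Big) d\tau^2 \Big].$$
This is \eqref{symmetric}, because $A^{-1} \sinh^2 u = 2(c + b \cosh t)$.

Since $B$ depends only on $v$, the involution $\Lambda$ preserves
\eqref{symmetric}, and it extends by Lemma \ref{extend} with
$E = \Sigma \cup \pi^{-1}(\gamma)$. Finally, $t$ extends to a continuous map
$\hat{X} \to [-\infty, \infty]$ with $t \circ \Lambda = -t$, and
$\Sigma = \{ t = \infty \}$, $\Sigma' = \{ t = -\infty \}$.
\end{proof}

\section{Harmonic forms}
\label{harmonic}
We return to arbitrary $n \geq 2$. For a harmonic function $F$ on $M_0$, define a
$2$-form on $X_0$ by
\begin{align}
\label{Omega}
\Omega_F = d(F V^{-1} \theta) - * dF = d(F/V) \wedge \theta - V * d(F/V).
\end{align}
The two expressions agree because $d\theta = * dV$. The first shows that
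$\Omega_F$ is closed. The second shows that it is self-dual: if $e^1, e^2, e^3$ is
an oriented orthonormal coframe for $h$ and $e^0 = V^{-1}\theta$, then
$e^0, \dots, e^3$ is an oriented orthonormal coframe for $V^{-1} g_0$, and
$$e^1 \wedge \theta - V * e^1 = -V (e^0 \wedge e^1 + e^2 \wedge e^3).$$

\begin{proposition}
\label{basis}
The forms $\Omega_j = \Omega_{\Gamma_j}$, $1 \leq j \leq n$, extend smoothly to
$\hat{X}$, and are a basis of its space of harmonic $2$-forms.
\end{proposition}
\begin{proof}
Since $\Omega_V = 0$, we may write $\Omega_j = \Omega_F$ with
$F = \Gamma_j - \delta_{ij} V$, which is smooth at $p_i$. Near $\tilde{p}_i$ the
map $\pi$ and the form $V^{-1}\theta = g_0(\xi, \cdot)$ are smooth, so the first
expression in \eqref{Omega} is smooth there.

Near a point of $\Sigma$, take $F = \Gamma_j$ and $s = z^2 = |w|^2$. By
Lemma \ref{smooth}, $F/s$ is a smooth function of $(x,y,s)$. Therefore
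\begin{align*}
F V^{-1} \theta &= (F/s) \cdot (z^2 g_0)(\xi, \cdot), \\
\pm * dF &= \frac{F_x \, dy - F_y \, dx}{2s} \wedge ds + 2 F_s \, dx \wedge dy
\end{align*}
are both smooth. Thus each $\Omega_j$ is a smooth closed self-dual form on
$\hat{X}$, and so is harmonic.

Suppose that $\Omega_F = 0$ for some $F = \sum a_j \Gamma_j$. Then $F/V$ is
constant by \eqref{Omega}, and it tends to $0$ at infinity. So $F = 0$, and all
$a_j$ vanish. The $\Omega_j$ are therefore independent, and by the Hodge theorem
the space of harmonic $2$-forms has dimension $b_2(\hat{X}) = n$.
\end{proof}

\subsection{The degeneracy locus}
Let $\mathcal{D}$ be the set of points of $\hat{X}$ at which the values of all
harmonic $2$-forms span a space of dimension at most one. In dimension four the
Hodge star on $2$-forms is unchanged by conformal rescaling. Hence every conformal
automorphism preserves the space of harmonic $2$-forms, and so preserves
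$\mathcal{D}$.

\begin{lemma}
\label{locus}
The set $\mathcal{D}$ contains $\Sigma$. A point $q \in X_0$ belongs to
$\mathcal{D}$ if and only if $\pi(q), p_1, \dots, p_n$ lie on one geodesic.
\end{lemma}
\begin{proof}
At a point of $\Sigma$, the group $\U(1)$ fixes the tangent plane of $\Sigma$ and
rotates the normal plane. The invariant $2$-forms at this point are spanned by the
area forms of the two planes, so the invariant self-dual ones form a line. This
line contains the value of each $\Omega_j$.

At $q \in X_0$, by \eqref{Omega}, the span of the $\Omega_j$ has the same
dimension as the span of the covectors
$$d(\Gamma_j/V) = V^{-1} d\Gamma_j - \Gamma_j V^{-2} dV.$$
Their sum is $V^{-2} dV$, so they span the same space as the $d\Gamma_j$, which
are non-zero multiples of the $dr_j$. The $dr_j$ are all proportional exactly when
the geodesics joining $\pi(q)$ to the points $p_j$ all coincide.
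\end{proof}

\begin{proposition}
\label{sphere}
Let $\Phi$ be a conformal automorphism of $\hat{X}$. Then either
$\Phi(\Sigma) = \Sigma$, or $n = 2$ and $\Phi(\Sigma) = \Sigma'$.
\end{proposition}
\begin{proof}
The set $S = \Phi(\Sigma)$ is a smoothly embedded $2$-sphere contained in
$\mathcal{D}$. If $P$ does not lie on a geodesic, then $\mathcal{D}$ is the union
of $\Sigma$ and a finite set by Lemma \ref{locus}, so $S = \Sigma$.

Suppose that $P$ lies on a geodesic. The monopole points cut its closure in
$\H^3 \cup \partial \H^3$ into consecutive closed arcs $I_0, \dots, I_n$. Each
$S_i = \pi^{-1}(I_i)$ is a topological $2$-sphere, and
$$S \subset \mathcal{D} \subset \Sigma \cup S_0 \cup \dots \cup S_n.$$
These $n+2$ spheres meet one another in finitely many points, whose removal does
not disconnect $S$. So $S$ is contained in one of them, and equals it by
invariance of domain.

Assume that $S = S_i$; we compare self-intersection numbers. The boundary of an
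invariant tubular neighborhood of $\Sigma$ is the restriction of $X_0$ to a sphere
enclosing $P$. This bundle has degree $\pm n$, so
\begin{align}
\label{selfint}
|S \cdot S| = |\Sigma \cdot \Sigma| = n.
\end{align}
On the other hand, $\U(1)$ acts on $S_i$ with two fixed points, and freely
elsewhere. Let $m$ and $m'$ be its weights on the oriented normal planes at these
points. Equivariant trivializations of the normal bundle over the two hemispheres
differ along the equator by a map of degree $\pm(m - m')$, so
$|S \cdot S| = |m - m'|$. By Proposition \ref{lebrun}, the normal weight is
$\pm 1$ at a point $\tilde{p}_j$. It is $0$ at a point of $\Sigma$, where the
tangent plane of $S$ must be the rotated plane. Hence $|S \cdot S| \leq 2$, and
$|S \cdot S| = 1$ if $i = 0$ or $i = n$. By \eqref{selfint}, we must have $n = 2$
and $S = S_1 = \Sigma'$.
\end{proof}

\section{Determination of the conformal group}
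\label{group}
We recall two standard facts about a conformal Killing field $\zeta$ on a
connected Riemannian manifold of dimension at least $3$. First, if
$\mathcal{L}_\zeta g = 2 \sigma g$, then at any zero of $\zeta$,
\begin{align}
\label{second}
\nabla^2_{Y,Z} \zeta = d\sigma(Y) Z + d\sigma(Z) Y - g(Y,Z) \nabla \sigma.
\end{align}
This is the infinitesimal form of the rule for the change of the Levi-Civita
connection under a conformal rescaling. Second, if $\zeta$, $\nabla \zeta$ and
$\nabla^2 \zeta$ vanish at one point, then $\zeta$ vanishes identically; see
\cite[Chapters I and IV]{Kobayashi}.

\begin{proposition}
\label{descend}
A conformal automorphism $\Phi$ of $\hat{X}$ is a lift of an element of $G$ if and
only if $\Phi(\Sigma) = \Sigma$.
\end{proposition}
\begin{proof}
Lifts preserve $\Sigma$ by Proposition \ref{lifts}. Conversely, assume that
$\Phi(\Sigma) = \Sigma$. We first show that $\Phi_* \xi = \pm \xi$. The field
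$\xi$ vanishes on $\Sigma$, where its linearization is zero on the tangent plane
and a quarter turn on the normal plane. Since $\Phi$ is conformal, the same holds
for $\Phi_* \xi$. As $\Sigma$ is connected, there is a sign $\epsilon$ such that
the conformal Killing field $\zeta = \Phi_* \xi - \epsilon \xi$ of $\hat{g}$
satisfies $\zeta = 0$ and $\nabla \zeta = 0$ at every point of $\Sigma$. In
particular $\sigma = 0$ on $\Sigma$. If $Y = Z$ is a unit vector tangent to
$\Sigma$, then $\nabla^2_{Y,Y} \zeta = 0$ and $d\sigma(Y) = 0$, so \eqref{second}
gives $\nabla \sigma = 0$ on $\Sigma$. By \eqref{second} again,
$\nabla^2 \zeta = 0$ on $\Sigma$. Thus $\zeta = 0$, and
$\Phi_* \xi = \epsilon \xi$.

It follows that $\Phi$ preserves $X_0 = \{ \xi \neq 0 \}$ and covers a
diffeomorphism $\phi$ of $M_0$. It also preserves $V^2 h + \theta^2$, which is the
only metric in the conformal class on $X_0$ for which $\xi$ has unit length. Since
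$\theta$ is dual to $\xi$ in this metric,
\begin{align}
\label{preserved}
\Phi^* \theta = \epsilon \theta, \qquad \phi^* (V^2 h) = V^2 h.
\end{align}
The signature of $\hat{X}$ is non-zero, so $\Phi$ preserves the orientation, and
$\phi$ multiplies the orientation of $M_0$ by $\epsilon$. The Hodge star of the
metric $V^2 h$ acts on $2$-forms as $V^{-1} *$, and therefore takes the curvature
$d\theta = * dV$ to $d \log V$. Under $\phi$, both this star operator and the
curvature are multiplied by $\epsilon$. Hence $\phi$ preserves $d \log V$, and
$V \circ \phi$ is a constant multiple of $V$. The constant is $1$, because both
functions have infimum $1$. Now \eqref{preserved} gives $\phi^* h = h$. So $\phi$
extends to an isometry of the completion $\H^3$ of $M_0$. This isometry preserves
$P$, and $\Phi$ is a lift of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Lifts are conformal automorphisms by Proposition \ref{lifts}. Let $\Phi$ be any
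conformal automorphism. If $n \geq 3$, then $\Phi(\Sigma) = \Sigma$ by
Proposition \ref{sphere}, so $\Phi$ is a lift by Proposition \ref{descend}.

If $n = 2$, take $\Lambda$ from Proposition \ref{involution}. By
Proposition \ref{descend}, $\Phi$ is a lift if and only if
$\Phi^{-1}(\Sigma) = \Sigma$, and $\Phi \circ \Lambda$ is a lift if and only if
$\Phi^{-1}(\Sigma) = \Sigma'$. Proposition \ref{sphere}, applied to $\Phi^{-1}$,
shows that exactly one of these holds.
\end{proof}

\subsection{Structure of the group}
\begin{proof}[Proof of Theorem \ref{main2}]
We have already noted that the orientation is preserved. The lifts and $\Lambda$
preserve $\hat{g}$, so by Theorem \ref{main1}, $\Aut(g_{\LB})$ is the isometry
group of $\hat{g}$, a compact Lie group. The lifts form a closed subgroup $H$, of
index $1$ if $n \geq 3$ and of index $2$ if $n = 2$. By Proposition \ref{lifts},
there is an exact sequence
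\begin{align}
\label{exact}
1 \to \U(1) \to H \to G \to 1.
\end{align}
Only two isometries of $\H^3$ fix three given points which are not on a geodesic.
So if $P$ is not contained in a geodesic, then $G$ is finite, and has a fixed
point in $\H^3$. This gives the first case.

If $P$ is contained in a geodesic $\gamma$, then $G = {\rm{O}}(2) \times \ZZ_2$
when $P$ is symmetric about a plane orthogonal to $\gamma$, and $G = {\rm{O}}(2)$
otherwise. Hence $\Aut_0(g_{\LB})$ consists of the lifts of rotations about
$\gamma$. It is compact, connected and two-dimensional, so it is a torus. Choose
$q \in X_0$ with $\pi(q) \notin \gamma$, and with $\pi(q)$ on the orthogonal plane
of symmetry if there is one. If $n = 2$, take $q$ to be the point
$t = v = \psi = \tau = 0$. Let $T$ be the inverse image under $\pi$ of the circle
obtained by rotating $\pi(q)$ about $\gamma$. Every automorphism preserves $T$,
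and $\Aut_0(g_{\LB})$ acts simply transitively on it. So \eqref{toriccase} holds,
with $W$ the stabilizer of $q$.

For $n \geq 3$ we have $W \cong G/{\rm{SO}}(2)$, as claimed. For $n = 2$, the
group $W$ has order $8$. By \eqref{symmetric} and Lemma \ref{extend}, it contains
$\Lambda$ and the map $(t,v,\psi,\tau) \mapsto (t,-v,\psi,-\tau)$. On the
coordinates $(\psi,\tau)$ these two maps generate the symmetry group of a square,
so $W \cong {\rm{D}}_4$.
\end{proof}

\begin{remark}
\label{nonsplit}
{\em
In the 2009 version of \cite[Theorem 1.2]{HV}, the group in \eqref{finitecase} is
written as a semi-direct product, although Section 2 of that paper allows that
\eqref{exact} may fail to split. It can indeed fail. Let $P$ consist of the
vertices of a regular tetrahedron and its center $p_1$. Then $G$ contains two
commuting half-turns about orthogonal axes through $p_1$. Any lifts of these fix
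$\tilde{p}_1$ and commute with $\U(1)$, so their differentials at $\tilde{p}_1$
are complex linear maps of $\CC^2$, which induce the two half-turns on $\CP^1$.
Such maps anticommute, so the lifts cannot commute. For this reason we state
\eqref{finitecase} as an extension.}
\end{remark}

\end{document}
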